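\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{A complete devil's staircase of magnetization plateaux\\ in a generalised ladder model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin-1/2 antiferromagnetic ladder of Chattopadhyay and Bose, in which four-spin plaquettes alternate with two-spin rungs, is known to have plateaux at magnetization per site $m=1/6$ and $1/3$. We prove that in an open parameter regime, at fixed weak plaquette--rung coupling, it has a plateau at every rational $m$ between $1/6$ and $1/4$. The plateaux fill the corresponding field range up to a set of Hausdorff dimension zero. The conserved quantum numbers of the ground state are determined on finite rings, and the plateau widths are obtained. The staircase occurs when an explicit function of the plaquette couplings is positive. When this function is negative, the magnetization generically has a jump.
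\end{abstract}

\section{Introduction}

Spin ladders are among the simplest quantum magnets in which frustration competes with an external field, and their magnetization curves often contain plateaux [1,2]. Chattopadhyay and Bose [3,4] introduced a spin-1/2 antiferromagnetic ladder made of four-spin plaquettes and two-spin rungs. They found a regime in which the rungs are singlets and the ground state is a product of cluster states, with plateaux at $m=1/6$ and $1/3$. They left the rest of the phase diagram open. For the related orthogonal-dimer chain, Schulenburg and Richter [5] used numerically computed energies of finite fragments to identify a sequence of plateaux with a single accumulation point (see also [6,7]).

A complete devil's staircase is a much finer structure, with a plateau at every rational value in an interval. It is established for classical lattice gases with convex repulsion of infinite range [8,9] and for Frenkel--Kontorova chains [10]. For the Falicov--Kimball chain, Lemberger [11] found the periodic ground states above a coupling that depends on the period, and a complete staircase was argued from leading-order interactions in [12]. An incomplete staircase was proposed for a quantum dimer model in [13]. We know of no earlier proof of a complete staircase in an isotropic Heisenberg model with short-range exchange.

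In this paper we show that the ladder of [4], with no added term, has such a staircase. We use the regime in which the rungs are triplets. The parity of each plaquette under exchange of the two legs is conserved, and the odd plaquettes form a classical lattice gas. Unlike a rung singlet, neither parity cuts the ladder, so the gas has many-body interactions of every range. Our description of these interactions, and the use of transfer matrices to find their signs, follow the domain-wall theory of Fisher and Szpilka [14]. The main task is to control the signs to all orders, so that one fixed coupling works for all periods.

The plateau $m=(1+p/q)/6$ has a period of $6q$ spins. The total spin $S_u$ and magnetization $m_u$ of a period therefore satisfy the condition of Oshikawa, Yamanaka and Affleck [15],
\begin{equation}
S_u-m_u=3q-(q+p)\in\Z .
\end{equation}

\section{Ground states of the ladder model}

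The ladder is a ring of $N$ plaquettes $P_j$ and $N$ rungs. In a plaquette, the spins $\vec s_1,\vec s_2$ form the left side and $\vec s_3,\vec s_4$ the right side. Put $\vec L=\vec s_1+\vec s_2$ and $\vec R=\vec s_3+\vec s_4$. Let $\vec T_j$ be the total spin of the rung between $P_{j-1}$ and $P_j$. Writing $g$ for the coupling $J_2$ of [4], the Hamiltonian is
\begin{align}
H&=\sum_j\Big[H_{P_j}+J'\big(\tfrac12\vec T_j^{\,2}-\tfrac34\big)+g\,\vec T_j\cdot(\vec R_{j-1}+\vec L_j)\Big]-hS^z_{\rm tot},\\
H_P&=J_1(\vec s_1\cdot\vec s_2+\vec s_3\cdot\vec s_4)+J_4(\vec s_1\cdot\vec s_3+\vec s_2\cdot\vec s_4)+J_3(\vec s_1\cdot\vec s_4+\vec s_2\cdot\vec s_3).\nonumber
\end{align}
The magnetization per site is $m=S^z_{\rm tot}/6N$. Each $T_j\in\{0,1\}$ is conserved. So is the parity of each plaquette under the simultaneous exchanges $1\leftrightarrow2$, $3\leftrightarrow4$. We set $\eta_j=0$ for even and $\eta_j=1$ for odd parity.

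Define
\begin{gather*}
X=\sqrt{J_1^2+J_3^2+J_4^2-J_1J_3-J_1J_4-J_3J_4},\qquad h_0=J_3+X,\\
\omega=J_1+X,\qquad \omega'=\omega+J_3+J_4,\qquad \xi=\frac{\omega}{\omega'},\qquad
\beta=\frac23+\frac{J_3+J_4-2J_1}{3X},\qquad d=\frac{\beta}{2\omega^2},
\end{gather*}
and
\begin{equation}\label{kappa}
\kappa=\frac14+\beta-\frac{(4-3\beta)\,\omega}{12X}-\frac{7\xi}{12}-2\xi^2-2\xi^3 .
\end{equation}
Throughout we assume
\begin{equation}\label{regime}
0\le J_3<\min(J_1,J_4),\qquad 0\le J'<h_0 .
\end{equation}
Then $0<\beta<4/3$. Relabelling $3\leftrightarrow4$ interchanges $J_3$ and $J_4$, so the case $J_4<J_3$ is equivalent.

We regard sequences of parities as words. A word $w$ has length $|w|$ and reversal $\tilde w$. It is \emph{admissible} if it does not contain $11$. The \emph{mechanical} words of slope $\rho$, which distribute their $1$'s as evenly as possible, are
\begin{equation}\label{mech}
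\eta_j=\lfloor (j+1)\rho+\theta\rfloor-\lfloor j\rho+\theta\rfloor .
\end{equation}
The positive constants $b,B,C$ and all $O(\cdot)$ bounds depend only on $J_1,J_3,J_4,J'$, unless we say otherwise. The constants may change from line to line.

\begin{theorem}
There are $\delta,g_0>0$ with the following property. For each fixed $0<g<g_0$ there is a field $h_-=h_0+g+O(g^2)$ such that, in the window $h_0-\delta\le h\le h_-+dg^3/2$, the following statements hold.

\smallskip\noindent
{\rm(A)} Let $\kappa>0$. For every $N\ge3$, the ground space is spanned by states in which all $T_j=1$ and $\eta$ is a mechanical word of slope at most $1/2$. There is at most one such ground state for each $\eta$.

\smallskip\noindent
{\rm(B)} Let $\kappa>0$. As $N\to\infty$, the ground state magnetization converges to a continuous nondecreasing function $m(h)$. It equals $1/6$ for $h\le h_-$ and $1/4$ for $h\ge h_+$, where
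\begin{equation}\label{range}
h_+-h_-=\frac{3\beta(\kappa+2\beta+\beta^2)}{4\omega^5}\,g^6\,(1+O(g)).
\end{equation}
For every reduced fraction $0<p/q<1/2$ there is a plateau at $m=(1+p/q)/6$, whose width satisfies
\begin{equation}\label{widths}
q(bg^3)^{q-1}\le\Delta_{p/q}\le q(Bg^3)^{q-1}.
\end{equation}
These plateaux cover $[h_-,h_+]$ except for a set of Hausdorff dimension zero. If $h$ is inside the plateau $p/q$ and $N$ is a sufficiently large multiple of $q$, there are exactly $q$ ground states, related by translation.

\smallskip\noindent
{\rm(C)} Let $\kappa<0$ and $\kappa\ne-\beta$. Then the magnetization jumps: there is $h_*$ inside the window such that all its limit values are at most $7/30$ for $h<h_*$ and equal $1/4$ for $h>h_*$.
\end{theorem}

In this section we find the lowest energy for each $\eta$. The energies are compared in Section 3.

\paragraph{The clusters.}
A singlet rung factors out of the wave function. Replacing it by $\ket{\!\uparrow\uparrow}$ changes the energy by at most $J'-h+2g$. For small $\delta$ and $g$ this is negative, so all rungs are triplets in every ground state. We restrict to $T_j=1$ from now on.

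The plaquette levels [4] are listed in Table I. The even states $\ket t$ and $\ket Q$ have $L=R=1$. The two singlets mix the $L=R=1$ singlet with the $L=R=0$ state through the matrix
\[
\begin{pmatrix}J_1/2-J_3-J_4&\sqrt3(J_4-J_3)/2\\ \sqrt3(J_4-J_3)/2&-3J_1/2\end{pmatrix},
\]
and the former has weight $3\beta/4$ in $\ket0$. With subscripts denoting $S^z$, the addition of two spins 1 gives
\begin{equation}\label{elements}
L^z\ket0=-R^z\ket0=\sqrt{\beta/2}\,\ket{t_0},\qquad
L^+\ket0=-R^+\ket0=-\sqrt\beta\,\ket{t_1},\qquad \|R^+\ket{t_1}\|=1,
\end{equation}
and the last column of the table. Within the triplet $\ket t$, both $\vec L$ and $\vec R$ act as half the total spin. The odd states $\ket{o_1},\ket{o'_1}$ are equal-weight combinations of the states with $(L^z,R^z)=(1,0)$ and $(0,1)$.

\begin{center}
\textbf{TABLE I}\\[4pt]
\begin{tabular}{|c|c|c|c|c|}\hline
Parity&State $k$&$S$&Energy&$\langle k_0|L^-\ket{t_1}\langle k_0|R^-\ket{t_1}$\\\hline
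even&$\ket0$&0&$0$&$-\beta$\\
even&$\ket{0'}$&0&$2X$&$\beta-4/3$\\
even&$\ket t$&1&$\omega$&$1/2$\\
even&$\ket Q$&2&$\omega'$&$-1/6$\\\hline
odd&$\ket o$&1&$J_3+X$&\\
odd&$\ket{o'}$&1&$J_4+X$&\\\hline
\end{tabular}\\[4pt]
Table I: Plaquette levels at $h=0$, measured from the lowest singlet.
\end{center}

By (\ref{regime}), $\omega-h_0=J_1-J_3>0$. Also $\omega'-2h_0=J_1+J_4-J_3-X>0$, because
\[
(J_1+J_4-J_3)^2-X^2=3J_1J_4-J_3(J_1+J_4)>0 .
\]
Thus, for $|h-h_0|\le\delta$, an even plaquette, an odd plaquette and a triplet rung have the unique ground states $\ket0$, $\ket{o_1}$ and $\ket{T^z=1}$. Their gaps are at least some $\gamma>0$. The crossing of $\ket0$ and $\ket{o_1}$ at $h_0$ occurs between different sectors, so nondegenerate perturbation theory applies for each $\eta$.

\paragraph{Convergence of the expansion.}
Regard plaquettes and rungs as the sites of a chain, and give each bond $\vec T\cdot\vec R$ or $\vec T\cdot\vec L$ its own coupling. On an open segment, also add terms $fY^z$ and $f'Y'^z$, where $\vec Y$ and $\vec Y'$ are its leftmost and rightmost spins among the $\vec T,\vec L,\vec R$. The perturbation is then $\sum_e z_eV_e$ with $\|V_e\|\le2$. Each term acts on at most two sites, and each site meets at most two terms. The following lemma is standard [16]. We include a proof of the form that we need.

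\begin{lemma}\label{conv}
There is $r>0$, independent of the chain and of $\eta$, such that for real $|z_e|<r$ the lowest eigenvalue is simple and equals a convergent series $E(0)+\sum_{\alpha\ne0}c_\alpha z^\alpha$. The coefficient $c_\alpha$ vanishes unless the support of the multi-index $\alpha$ is connected. It depends only on the sites touched by $\alpha$, and $|c_\alpha|\le B^{|\alpha|}$.
\end{lemma}

\proof Let $H_0$ be the unperturbed Hamiltonian, shifted so that its product ground state $\Omega$ has energy zero. Write $\psi=\sum_A\psi_A$, where in $\psi_A$ exactly the sites of $A$ are excited, and put $\|\psi\|_1=\sum_A\|\psi_A\|$. In this norm $\|V_e\|_1\le4$. For a vector $u_A$ of this type with $A\neq\emptyset$, let $\hat u_A=\ket{u_A}\langle\Omega_A|$ act on the sites of $A$. These operators commute, and $\|\hat u_A\|_1\le\|u_A\|$.

We seek an eigenvector $\exp(D)\Omega$ with $D=\sum_A\hat u_A$. Put $\tilde V_e=\exp(-D)V_e\exp(D)$. The eigenvalue equation is
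\begin{equation}\label{KT}
u_A=-H_0^{-1}\sum_ez_e(\tilde V_e\Omega)_A,\qquad E=\sum_ez_e\langle\Omega,\tilde V_e\Omega\rangle .
\end{equation}
Consider the unit ball of the norm $\max_x\sum_{A\ni x}\|u_A\|$, and complex $|z_e|\le r$. Only sets meeting $e$ affect $\tilde V_e$, so $\|\tilde V_e\|_1\le M:=4\exp(4)$.

Fix a site $x$ and estimate $\sum_{A\ni x}$ of the norms on the right of the first equation, using $H_0\ge\gamma|A|$. Terms with $x\in e$ give at most $2Mr/\gamma$. If $x\notin e$, the part of $\tilde V_e\Omega$ in which $x$ is excited is
\[
\sum_{A'\ni x}\exp(-D')[V_e,\hat u_{A'}]\exp(D')\Omega ,
\]
where $D'$ omits the sets containing $x$. Each summand has norm at most $2M\|u_{A'}\|$, and its components have $|A|\ge\max(1,|A'|-2)\ge|A'|/3$. At most $2|A'|$ terms $e$ meet $A'$. These terms therefore give at most $12Mr/\gamma$.

Choose $14Mr/\gamma\le1/4$. By Cauchy's estimate, the map in (\ref{KT}) is a contraction on the ball of radius $1/2$. Its fixed point gives an analytic eigenvalue $E(z)$, bounded by $Mr$ times the number of terms.

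The operator $\tilde H=\exp(-D)(H_0+\sum z_eV_e)\exp(D)-E$ annihilates $\Omega$. On an excited vector $v_A$ it acts as
\[
\tilde Hv_A=H_0v_A+\sum_{e\cap A\ne\emptyset}z_e[\tilde V_e,\hat v_A]\Omega .
\]
The sum has norm at most $4Mr|A|\|v_A\|\le\gamma|A|\|v_A\|/4$. A Neumann series shows that $\tilde H-\lambda$ is invertible modulo $\Omega$ for all $\lambda\le\gamma/2$. Hence, for real $z$, $E$ is simple and is the lowest eigenvalue.

To find $c_\alpha$ we may set all variables outside the support of $\alpha$ to zero. The energy is additive over disconnected parts, which gives connectedness and locality. Cauchy's estimate gives $|c_\alpha|\le Mr|\alpha|r^{-|\alpha|}$. \qed

\paragraph{The lattice gas.}
By continuity, the lowest state in the sector $\eta$ has $S^z_{\rm tot}=N+\sum_j\eta_j$. The field therefore enters its energy only through $-h(N+\sum_j\eta_j)$.

For a finite word padded with zeros on the infinite ladder, let $\cE(\eta)$ be its energy series minus that of the zero word, with all bond couplings equal to $g$ and the Zeeman term omitted. This converges by Lemma \ref{conv}. Define
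\begin{equation}
h_-=\cE(1),\qquad U(w)=\cE(1w1)-\cE(1w0)-\cE(0w1)+\cE(0w0).
\end{equation}
Then $h_-=h_0+g+O(g^2)$, and reflection symmetry gives $U(\tilde w)=U(w)$. Telescoping in both endpoints of an interval gives the exact identity
\[
\cE(\eta)=h_-\sum_i\eta_i+\sum_{i<j}\eta_i\eta_jU(\eta_{i+1}\cdots\eta_{j-1}).
\]
The series for a ring and the series per period of its periodic extension differ only in monomials that use at least $2N$ bonds. With $\mu=h-h_-$, the lowest energy on the ring is consequently
\begin{align}
E_N(\eta)&=\text{const}-\mu\sum_{j=1}^N\eta_j+\cU(\eta)+O\big((Bg)^{2N}\big),\label{gas}\\
\cU(\eta)&=\sum_{i=1}^N\sum_{j>i}\eta_i\eta_jU(\eta_{i+1}\cdots\eta_{j-1}),\nonumber
\end{align}
where $\eta$ is extended periodically and the constant is independent of $\eta$.

\paragraph{Factorization of the interactions.}
Let $w=\eta_1\cdots\eta_{n-1}$. Then $U(w)=\sum_\alpha\nabla_0\nabla_nc_\alpha\,g^{|\alpha|}$, where $\nabla_j$ takes the difference between $\eta_j=1$ and $\eta_j=0$. A contributing $\alpha$ uses all $2n$ bonds between $P_0$ and $P_n$. Call one of these bonds a \emph{cut} if its exponent is exactly one.

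Let $z$ be the coupling of a bond $\vec Y\cdot\vec Y'$ in an open chain. At $z=0$ the lowest state is a product of two states of definite $S^z$. Hence
\begin{equation}\label{HF}
\partial_zE\big|_{z=0}=\langle Y^z\rangle\langle Y'^z\rangle=\partial_{f'}E_{\rm left}\;\partial_fE_{\rm right},
\end{equation}
with the fields at the cut set to zero after differentiation. Apply (\ref{HF}) to the cuts from left to right. The sum of all terms with a given set of cuts is then a product of a factor $g$ for each cut and a weight for each block between cuts.

The weight of an inner block is the coefficient of $ff'$ in its energy, restricted to monomials in which each of its bonds has exponent at least two. The two outer blocks have one field derivative each and carry $\nabla_0$ or $\nabla_n$. Their bonds beyond $P_0$ and $P_n$ are unrestricted. By Lemma \ref{conv}, a block containing $k$ of the $2n$ bonds has weight at most $C(Bg)^{2k}$.

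A block consisting of one rung has energy $f+f'$ and so has weight zero. Each of the rungs $1,\dots,n$ thus has at most one cut bond. We \emph{mark} it with $-$ if its left bond is cut and with $+$ if its right bond is cut. A marked rung costs at least $g\cdot g^2$, and an unmarked rung at least $g^4$. We extract $g^3$ from every rung. The normalized weights are as follows, with indices in the order $(-,+)$:
\begin{itemize}
\item a $2\times2$ matrix $A_{st}$ for the block between consecutive marked rungs $s<t$;
\item a row vector $x_s$ for the left outer block and a column vector $y_t$ for the right one;
\item a scalar $W$ for the term without marks.
\end{itemize}
Each entry of each weight is bounded by
\begin{equation}\label{blockbound}
B\,(Bg)^{\,\text{number of unmarked rungs among }1,\dots,n\text{ in the block}} .
\end{equation}
Summing over the marks gives
\begin{equation}\label{renewal}
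g^{-3n}U(w)=W+\sum_{1\le s\le t\le n}x_sG_{st}y_t,\qquad
G_{ss}=1,\quad G_{st}=\sum_{s\le k<t}G_{sk}A_{kt}.
\end{equation}
The matrix $G_{st}$ depends only on $\eta_s\cdots\eta_{t-1}$.

We next compute the leading weights. A field $f$ on a rung assigns the energy $u=-f$ to lowering $T^z$ from 1 to 0. The bond operator produces this transition with amplitude $zL^+/\sqrt2$ or $zR^+/\sqrt2$. Put $a_u=(\omega+u)^{-1}$.

For an even plaquette alone, the second-order energy is $-\beta(f-f')^2/2\omega$. Its $ff'$ coefficient is $\chi_0=\beta/\omega$.

For an even plaquette with a rung on its left, the field $f'R^z$ changes the ground state to $\ket0+(f'/\omega)\sqrt{\beta/2}\,\ket{t_0}$ and shifts $\ket{t_1}$ by $f'/2$. The $u$-dependent part of the $z^2$ coefficient is
\[
-\frac\beta2\,\frac{1-f'/\omega}{\omega+u+f'/2}+O(f'^2).
\]
Its $ff'$ coefficient is $\chi_1=\beta/\omega^3$. The mirror-image block gives the same value.

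For an even plaquette with both rungs, put $v=-f'$. Only terms with two spin flips on each bond depend on both $u$ and $v$. Fourth-order perturbation theory, with (\ref{elements}) and Table I, gives their contribution to the $z_1^2z_2^2$ coefficient as
\begin{equation}\label{fourth}
\frac{\beta^2}4a_ua_v(a_u+a_v)
+\frac\beta2a_ua_v\Big[\frac1{2\omega}-\frac{4-3\beta}{6X}-\frac1{6\omega'}\Big]
-\frac\beta4\,\frac{(a_u+a_v)^2}{\omega'+u+v}.
\end{equation}
The first term is the normalization correction. The second comes from the middle states $\ket{t_0},\ket{0'},\ket{Q_0}$ with both rungs polarized. The third comes from $\ket{Q_2}$ with both rungs lowered. At $u=v=0$, the mixed derivatives of the three terms, in units of $\beta/\omega^5$, are
\[
\beta,\qquad \frac14-\frac{(4-3\beta)\omega}{12X}-\frac\xi{12},\qquad -\frac\xi2-2\xi^2-2\xi^3 .
\]
Thus the $ff'$ coefficient is $\chi_2=\beta\kappa/\omega^5$.

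For an odd plaquette alone, the second-order energy is $-(f-f')^2/4(J_4-J_3)$, which gives $\chi_o=1/[2(J_4-J_3)]$. If rungs are attached to it, the block has maximal $S^z$ in its sector. A field on a rung then only adds a constant, and the $ff'$ coefficient is zero.

Finally, making a plaquette odd raises $\langle R^z\rangle$ from $0$ to $1/2$. It also raises the $z^2$ coefficient of $\langle T^z\rangle$ on an attached rung from $-d$ to $0$. Altogether, $A_{s,s+1}=A^{(\eta_s)}+O(g)$, $x_1=x+O(g)$ and $y_n=y+O(g)$, where
\begin{equation}\label{matrices}
A^{(0)}=\begin{pmatrix}\chi_1&\chi_2\\ \chi_0&\chi_1\end{pmatrix},\qquad
A^{(1)}=\begin{pmatrix}0&0\\ \chi_o&0\end{pmatrix},\qquad
x=(\tfrac12,\,d),\qquad y=\begin{pmatrix}d\\ \tfrac12\end{pmatrix}.
\end{equation}
Equations (\ref{blockbound}) and (\ref{renewal}) give, for all $w$,
\begin{equation}\label{lead}
|U(w)|\le(Bg^3)^{n},\qquad U(w)=g^{3n}\big[xA^{(\eta_1)}\cdots A^{(\eta_{n-1})}y+O_w(g)\big].
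\end{equation}
In particular, $U(\emptyset)=g^3(d+O(g))$. The error $O_w(g)$ depends on the word, so (\ref{lead}) does not determine the signs of long interactions at fixed $g$. The next lemma does.

\begin{lemma}\label{sign}
Let $\kappa>0$. For all sufficiently small $g$, every $w$ for which $1w1$ is admissible satisfies
\[
U(w)\ge(bg^3)^{|w|+1}.
\]
Moreover, every longer word $w'$ that contains $w$, admissible or not, satisfies
\[
|U(w')|\le(Bg^3)^{|w'|-|w|}\,U(w).
\]
\end{lemma}

\proof Choose $\tau$ so that $\chi_0,\chi_1,\chi_2,\chi_o,d,\frac12$ all lie in $[\tau,1/\tau]$. Let $|v|$ be the maximum norm, and define two cones of nonzero row vectors,
\[
K=\{v:\min v\ge\tau^2|v|/6\}\ \subset\ K'=\{v:\min v\ge-\tau^2|v|/4\}.
\]
Let $\epsilon$ be any vector with $|\epsilon|\le\tau^5|v|/48$. If $v\in K'$, both entries of $vA^{(0)}+\epsilon$ lie in $[\tau|v|/2,\,3|v|/\tau]$, so this vector is in $K$. If $v\in K$, the first entry of $vA^{(1)}+\epsilon$ is at least $\tau^3|v|/12$ and the second has modulus at most $|\epsilon|$, so this vector is in $K'$. In both cases the new norm is at least $c|v|$, where $c=\tau^3/12$.

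Start with $v_s\in K$ and put $v_t=v_sG_{st}$. We claim that $|v_t|\ge c|v_{t-1}|$, that $v_t\in K'$, and that $v_t\in K$ if $\eta_{t-1}=0$. Suppose this holds before step $t$. Then (\ref{blockbound}) and (\ref{renewal}) give
\[
|v_t-v_{t-1}A^{(\eta_{t-1})}|\le\Big(Cg+2B\sum_{k\ge1}(Bg/c)^k\Big)|v_{t-1}|\le\frac{\tau^5}{48}|v_{t-1}|
\]
for small $g$, uniformly in $s$, $t$ and $w$. Since $w$ contains no $11$, the matrix $A^{(1)}$ is applied only to vectors in $K$. This proves the claim.

The cone $K$ contains the basis $(1,1),(1,\frac12)$. Hence $\|G_{sk}\|\le Cc^{-(t-k)}\|G_{st}\|$ for $s\le k\le t$. The same argument applies to column vectors propagated from the right. With $\Gamma=\|G_{1n}\|$, we obtain
\begin{equation}\label{compare}
\|G_{st}\|\le Cc^{-(s-1)-(n-t)}\,\Gamma,\qquad \Gamma\ge c^n/C .
\end{equation}

The vector $x_1$ stays in $K$ when either entry is changed by a fixed small amount $\pm\delta_1$. The word $w$ ends in $0$, so $G_{1n}$ maps all these vectors to positive vectors. Each entry of $x_1G_{1n}$ is therefore at least $\delta_1$ times the modulus of either entry in the corresponding column of $G_{1n}$. The entries of $y_n$ are at least $\tau/2$, so $x_1G_{1n}y_n\ge b\Gamma$. By (\ref{blockbound}) and (\ref{compare}), all other terms of (\ref{renewal}) sum to at most
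\[
C\Gamma\Big[(Bg/c)^n+\sum_{(s,t)\ne(1,n)}(Bg/c)^{s-1+n-t}\Big]=O(g)\Gamma .
\]
Thus $U(w)\ge bg^{3n}\Gamma/2$, which proves the first assertion.

Now let $|w'|=|w|+k$. Group the terms of $U(w')$ by the first mark $s$ and the last mark $t$ among the $n$ rungs adjacent to the letters of $w$. The sum between these marks is the same matrix $G_{st}$ as before. The other $k$ rungs have at most $3^k$ markings, each with at most $k+2$ further block weights. Including the terms with no mark on these $n$ rungs, we find
\[
g^{-3(n+k)}|U(w')|\le C(3B)^k\Big[(Bg)^n+\sum_{s\le t}(Bg)^{s-1+n-t}\|G_{st}\|\Big]\le C(3B)^k\,\Gamma .
\]
Comparison with the lower bound on $U(w)$ proves the second assertion. \qed

\section{Magnetization plateaux}

We first show that ground states are admissible throughout the window $\mu\le dg^3/2$. Suppose that two adjacent plaquettes are odd, and make one of them even. By (\ref{gas}) and (\ref{lead}), the energy changes by at most $\mu-U(\emptyset)+O(g^6)$, which is negative. In particular, the density $\rho=N^{-1}\sum_j\eta_j$ is at most $1/2$. The magnetization is $m=(1+\rho)/6$.

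Next, let $w$ be a palindrome, and suppose that the ring contains disjoint occurrences of $a_1wa_2$ and $a_3wa_4$, where the $a_i$ are letters. Reverse the stretch that runs from the first copy of $w$ through the second:
\[
\eta=a_1\,w\,a_2\,F\,a_3\,w\,a_4\,F'\quad\longrightarrow\quad\eta'=a_1\,w\,a_3\,\tilde F\,a_2\,w\,a_4\,F' .
\]
This preserves the number of odd plaquettes. The intervals inside the reversed stretch have the same total energy before and after, because $U$ is reflection symmetric. The intervals inside $wa_4F'a_1w$ are unchanged. Every other interval contains a copy of $w$ together with both neighbouring letters. Hence
\begin{equation}\label{reversal}
\cU(\eta)-\cU(\eta')=(a_1-a_4)(a_2-a_3)\,U(w)+\mathcal R .
\end{equation}
For each $k\ge1$, the remainder $\mathcal R$ has at most $4(k+1)$ terms $\pm U(w')$, in which $w'$ contains $w$ and $|w'|=|w|+k$.

\paragraph{Proof of (A).}
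A word is \emph{balanced} if the numbers of $1$'s in any two subwords of consecutive letters and equal length differ by at most one. We use two classical facts [17, Proposition 2.1.3 and Lemma 2.1.15]. An unbalanced word contains both $0w0$ and $1w1$ for some palindrome $w$. A balanced periodic word is mechanical.

Suppose that the periodic extension of a ground state word is unbalanced. The occurrences of $0w0$ and $1w1$ cannot overlap. Indeed, since both are palindromes, a proper overlap would make $0v$ the reversal of $1v$ for some prefix $v$ of $w$, and these words have different numbers of $1$'s. So the occurrences occupy disjoint arcs of the ring, and $2(|w|+2)\le N$.

The word $1w1$ is admissible. Lemma \ref{sign} and (\ref{reversal}) give
\[
\cU(\eta)-\cU(\eta')\ge\tfrac12U(w)\ge\tfrac12(bg^3)^{N/2}.
\]
For small $g$ this exceeds twice the error $O((Bg)^{2N})$ in (\ref{gas}), for every $N\ge3$. This is a contradiction, so the word is mechanical. Uniqueness within each sector follows from Lemma \ref{conv}. \qed

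\paragraph{Proof of (B).}
For a mechanical word of slope $\rho$, the interaction energy per plaquette is
\[
e(\rho)=\sum_{n\ge1}e_n(\rho),\qquad e_n(\rho)=\sum_{|w|=n-1}U(w)\,\nu_\rho(1w1).
\]
Here $\nu_\rho(v)$ is the measure of the set of $\theta\in[0,1)$ for which (\ref{mech}) begins with $v$ at $j=0$. If $k_j$ is the number of $1$'s among the first $j$ letters of $v$, then
\[
\nu_\rho(v)=\Big[1+\min_{0\le j\le|v|}(k_j-j\rho)-\max_{0\le j\le|v|}(k_j-j\rho)\Big]_+ .
\]
This is the positive part of a concave piecewise linear function. Its corners are rational, and the total variation of its slope is at most $4|v|$. By (\ref{lead}), the series of second derivatives converges in total variation. Therefore $e''$ is a purely atomic measure on the rationals. Also $e'(0+)=0$, since each $\nu_\rho(1w1)$ vanishes near $\rho=0$.

We now compute the jump $\Delta_{p/q}$ of $e'$ at a reduced fraction $0<\rho=p/q<1/2$. For $Z\subset q\Z$, define
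\[
k^Z_i=\lfloor ip/q\rfloor-\mathbf 1_Z(i),\qquad \eta^Z_i=k^Z_{i+1}-k^Z_i .
\]
Let $\phi_t(\eta)=\eta_t\eta_{t+n}U(\eta_{t+1}\cdots\eta_{t+n-1})$, so that $e_n$ is the $\theta$-average of $\phi_0$.

Write $\theta=tp/q+s$ modulo 1, with $0\le t<q$ and $|s|<1/2q$. For $(n+1)|\varepsilon|<1/2q$, the letters $0,\dots,n$ of the word of slope $\rho+\varepsilon$ are the letters $t,\dots,t+n$ of $\eta^Z$, where
\[
Z=\{i\in q\Z:\ s+(i-t)\varepsilon<0\}.
\]
Take $\varepsilon>0$ and put $\zeta=t-s/\varepsilon$. For slope $\rho+\varepsilon$, the set is $Z=q\Z\cap(-\infty,\zeta)$. For slope $\rho-\varepsilon$, after replacing $s$ by $-s$, it is $q\Z\cap(\zeta,\infty)$. Denote these two words by $\eta^{<\zeta}$ and $\eta^{>\zeta}$. For slope $\rho$, the set is $\emptyset$ or $q\Z$, each for half of the values of $s$. Thus
\[
\frac{e_n(\rho+\varepsilon)+e_n(\rho-\varepsilon)-2e_n(\rho)}{\varepsilon}
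=\sum_{t=0}^{q-1}\int\big[\phi_t(\eta^{<\zeta})+\phi_t(\eta^{>\zeta})-\phi_t(\eta^\emptyset)-\phi_t(\eta^{q\Z})\big]\,d\zeta .
\]
The integrand vanishes unless $t\le\zeta\le t+n+1$, so the integral may be taken over the whole line. Translating each interval $kq<\zeta<(k+1)q$ to $(0,q)$ turns the right side into
\[
q\sum_{t\in\Z}\big[\phi_t(\eta^{<1})+\phi_t(\eta^{>1})-\phi_t(\eta^\emptyset)-\phi_t(\eta^{q\Z})\big].
\]

At the positions $0,\dots,q-1$, these four words read $1w1$, $0w0$, $0w1$ and $1w0$, respectively. Here $w=w_{p/q}$ consists of the letters
\[
\lfloor(i+1)p/q\rfloor-\lfloor ip/q\rfloor,\qquad 1\le i\le q-2 .
\]
On $i\le q-2$, the first word agrees with the fourth and the second with the third. On $i\ge1$, the first agrees with the third and the second with the fourth. Hence only intervals containing both $0$ and $q-1$ contribute. The shortest one gives $U(w)$, and the longer ones give a remainder of the same form as $\mathcal R$.

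The word $1w1$ is admissible, because it occurs in mechanical words of slope slightly above $p/q$ and below $1/2$. Summing over $n$ and using Lemma \ref{sign}, we obtain
\begin{equation}\label{jump}
\Delta_{p/q}=q\,U(w_{p/q})\,\big(1+O(g^3)\big)>0,
\end{equation}
uniformly in $p/q$. This proves (\ref{widths}). For each fixed fraction, (\ref{lead}) gives the leading coefficient of the width as a product of $2\times2$ matrices.

The jumps are positive and dense, so $e$ is strictly convex on $[0,1/2]$. The function $e(\rho)-\mu\rho$ has a unique minimizer there, which depends continuously on $\mu$. By (A) and (\ref{gas}), the ground state densities converge to this minimizer. It equals $p/q$ exactly when
\begin{equation}
\sum_{0<p'/q'<p/q}\Delta_{p'/q'}\ \le\ h-h_-\ \le\sum_{0<p'/q'\le p/q}\Delta_{p'/q'} .
\end{equation}
It equals $0$ for $h\le h_-$, and $1/2$ for $h\ge h_+:=h_-+\sum_{0<p/q<1/2}\Delta_{p/q}$. The last sum is $3U(0)+O(g^9)$. Since
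\[
xA^{(0)}y=\tfrac14\chi_2+d\chi_1+d^2\chi_0=\frac{\beta(\kappa+2\beta+\beta^2)}{4\omega^5},
\]
this gives (\ref{range}). In particular, $h_+$ lies inside the window.

Remove from $[h_-,h_+]$ the plateaux with $q\le q_0$. What remains consists of at most $q_0^2$ intervals, of total length at most $\sum_{q>q_0}q^2(Bg^3)^{q-1}$. This decreases exponentially with $q_0$, so the set not covered by plateaux has Hausdorff dimension zero.

Finally, let $h$ lie inside the plateau $p/q$ and let $q$ divide $N$. A mechanical word of another density has a different integer number of $1$'s. By convexity, its value of $\cU-\mu\sum\eta_j$ is higher by at least the distance from $h$ to the nearer edge of the plateau. For large $N$ this exceeds the error in (\ref{gas}). The ground states are then the $q$ translates of the word of slope $p/q$. \qed

At the uncountably many fields where $\rho$ is irrational, every local limit of the ground state patterns is balanced and has irrational density. These patterns are therefore not periodic, although the Hamiltonian is periodic and of short range.

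\paragraph{Proof of (C).}
Take $w=01010$. By (\ref{matrices}) and (\ref{lead}),
\[
U(w)=g^{18}\Big[\chi_o^2\chi_2\Big(\frac{\beta(\kappa+\beta)}{2\omega^5}\Big)^2+O(g)\Big]<0,
\]
while $\mathcal R=O(g^{21})$ in (\ref{reversal}). Two occurrences of $0w1=0010101$ cannot overlap. If a large ring contained two of them, the reversal would lower its energy by $|U(w)|+O(g^{21})$. A ground state thus contains at most one.

Consider the distances between successive $1$'s, all of which are at least 2. A distance of at least 3 followed by two distances equal to 2 produces $0w1$. So at most one maximal run of distances equal to 2 has more than one member. Outside this run, the number of $1$'s is at most $2/5$ of the length, up to a bounded error.

Suppose that the density has a limit value greater than $2/5$ at some $\mu$. The exceptional run then occupies a positive fraction of the ring. Cutting it out and closing both pieces into rings changes $\cU$ by a bounded amount. Neither piece can have an energy per plaquette below the infimum over periodic words, and the ground state energy per plaquette tends to this infimum. The periodic word $1010\cdots$ must therefore attain it. Comparison with this word at $\mu$ and at any larger $\mu'$ in the window shows that the limiting density at $\mu'$ is at least $1/2$, and hence equal to $1/2$.

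Admissible words have $\cU/N=O(g^6)$. The limiting density is thus $O(g^3)$ for $\mu\le-dg^3/4$, and $1/2-O(g^3)$ at $\mu=dg^3/4$. Let $h_*$ be the infimum of the fields at which a limit value exceeds $2/5$. Since $\rho=2/5$ corresponds to $m=7/30$, this proves (C). \qed

Both signs of $\kappa$ occur in the families considered in [4]:

\smallskip\noindent
(i) $J_3/J_1=3/4$, $J_4/J_1=2$. Taking $J_1=4$ gives $X=\sqrt{21}$, so $\beta>0.884$, $\omega/X<1.874$ and $\xi<0.439$. Hence $\kappa>0.11$, and the staircase is complete.

\smallskip\noindent
(ii) $J_1$ slightly larger than $J_3$, with $0<J_3\le J_4/2$. At $J_1=J_3$ we have $\beta=1$, $\omega/X\le2$ and $\xi\le1/2$, so $\kappa\ge1/24$. By continuity, the staircase is complete in this case too.

\smallskip\noindent
(iii) $J_1=J_4$, $J_3=0$. Here $\beta=1/3$ and $\kappa=-193/108$, and the magnetization jumps.

\section{Concluding remarks}

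We have shown that the plaquette--rung ladder has a complete devil's staircase between $m=1/6$ and $m=1/4$ in an open set of antiferromagnetic couplings. The two nontrivial plateaux of the singlet-rung regime are replaced, in the triplet-rung regime, by a dense family with ground states of unbounded period. The interaction that orders the odd plaquettes is generated by quantum fluctuations of the rungs. Its sign is controlled by the single four-spin quantity $\kappa$ of Eq.~(\ref{kappa}).

The result concerns zero temperature and weak coupling. We have not estimated $g_0$, and the staircase occupies a narrow field range, of order $J_2^6$. The cases $\kappa=0$ and $\kappa=-\beta$ require higher orders. The range $1/4<m<1/3$ also remains open. There odd plaquettes are adjacent, the product $A^{(1)}A^{(1)}$ vanishes, and other processes determine the signs of the interactions.

\end{document}
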